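\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cX{\mathcal{X}}
\newcommand\cB{\mathcal{B}}
\newcommand\cyl{\mathrm{cyl}}
\newcommand\cut{\mathrm{cut}}
\newcommand\ol{\overline}

\begin{document}

\title[A pointwise Hal\'asz theorem]{A pointwise Hal\'asz theorem for polynomial multiple ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

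\begin{abstract}
Ter\"av\"ainen proved that polynomial multiple ergodic averages with M\"obius weight tend to $0$ almost everywhere. We extend this to every multiplicative weight of modulus at most $1$ whose distance from the twisted characters of polylogarithmic height, measured on the primes in $(\log N,N]$, tends to infinity, however slowly. The rate of convergence is that of Hal\'asz's theorem. The polynomials are arbitrary, and the transformations may generate any nilpotent group. We also remove the distinct degree hypothesis from Ter\"av\"ainen's theorem on Siegel--Walfisz weights. For the M\"obius weight we determine exactly when his theorem extends to the H\"older endpoint, and we deduce a power saving from the recent zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a nilpotent group of invertible measure-preserving maps of a probability space $(X,\nu)$. A \emph{polynomial sequence} in $\Gamma$ is a map $n\mapsto T_1^{P_1(n)}\cdots T_l^{P_l(n)}$ with $T_i\in\Gamma$ and $P_i\in\Z[y]$. Fix polynomial sequences $\gamma_1,\ldots,\gamma_k$ and functions $f_j\in L^{q_j}(X)$, where $1\leq q_j\leq\infty$. For a weight $g\colon\mathbb N\to\CC$, we study the averages
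\[
A_Ng(x)=\frac1N\sum_{n\leq N}g(n)F_n(x),\qquad F_n(x)=f_1(\gamma_1(n)x)\cdots f_k(\gamma_k(n)x).
\]
Throughout, $\sigma=1/q_1+\cdots+1/q_k$. By the \emph{single transformation case} we mean the case $\gamma_j(n)=T^{P_j(n)}$.

For $g=1$ and bounded $f_j$, norm convergence is a theorem of Walsh~\cite{walsh}, and pointwise convergence is the Furstenberg--Bergelson--Leibman conjecture. Its known cases include those of Bourgain~\cite{bourgain,bourgain2} and the distinct degree case~\cite{KMT,KMPWW}. Frantzikinakis and Host~\cite{FH} proved norm convergence theorems for multiplicative $g$, and asked about pointwise convergence for the iterates $n,2n$. See~\cite{abdalaoui,FK} for work on weighted averages with two linear iterates.

The closest earlier work is that of Ter\"av\"ainen~\cite{ter}. His main result \cite[Theorem 1.2]{ter} is that, in the single transformation case with $\sigma<1$,
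\begin{equation}\label{eq:ter}
(\log N)^AA_N\mu(x)\to0\quad\text{almost everywhere, for every }A,
\end{equation}
where $\mu$ is the M\"obius function. This rests on Leng's bounds~\cite{leng} for the Gowers norms of $\mu$. Other multiplicative weights are treated in \cite[Theorem 1.6]{ter} under two restrictions: the $P_j$ have distinct degrees, and the sums of $g$ over progressions save every power of $\log N$.

Our main theorem needs neither restriction. Put
\[
\cM_B(g;N)=\min_{\chi,t}\sum_{\log N<p\leq N}\frac{1-\operatorname{Re}(g(p)\ol\chi(p)p^{-it})}{p},
\]
where $\chi$ ranges over the Dirichlet characters of modulus at most $(\log N)^B$ and $|t|\leq(\log N)^B$.

\begin{theorem}\label{thm:main}
There is $B>0$, depending only on $k$, the nilpotency class of $\Gamma$ and the degrees of the polynomials, such that the following holds for every multiplicative $g$ with $|g|\leq1$. Write $\cM=\cM_B(g;N)$.
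\begin{enumerate}[(i)]
\item If $|f_j|\leq1$ for all $j$, then for almost every $x$ and all $N\geq N_0(x)$,
\[
|A_Ng(x)|\ll_B(1+\cM)e^{-\cM}+\frac{(\log\log N)^3}{\log N}.
\]
\item If $\cM\to\infty$, then $A_Ng\to0$ almost everywhere for all bounded $f_j$. In the single transformation case this holds whenever $\sigma<1$.
\end{enumerate}
\end{theorem}

Three comments are in order.
\begin{enumerate}
\item For $f_j=1$, part (i) is Hal\'asz's inequality, apart from the characters, the secondary term and the omission of the primes $p\leq\log N$. That omission changes $e^{-\cM}$ by a factor $O((\log\log N)^2)$. Finite systems show that characters must appear.
\item Let $g(n)=z^{\Omega(n)}$, where $|z|\leq1$ and $\operatorname{Re}z>0$. The Siegel--Walfisz theorem and (i) give $A_Ng(x)\ll(\log N)^{\operatorname{Re}z-1+o(1)}$. By the Selberg--Delange formula, this exponent is optimal.
\item Aperiodicity of $g$ means that the sum defining $\cM_B$, taken over all primes, diverges for each fixed $\chi$ and $t$. Our hypothesis in (ii) asks for no rate of divergence, but it is stronger than aperiodicity, and we do not cover all aperiodic weights. Nor do we prove \cite[Conjecture 1.4]{ter}, which includes the unweighted case.
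\end{enumerate}

\subsection{Unbounded weights}
Let $\tau$ be the divisor function. As in~\cite{ter}, $g$ satisfies the \emph{Siegel--Walfisz assumption} if $|g|\leq\tau^C$ for some $C$ and, for every $A$, the sum of $g(n)$ over $n\leq N$ in any residue class of modulus at most $(\log N)^A$ is $O_A(N(\log N)^{-A})$. The next result extends \cite[Theorem 1.6]{ter} to all polynomials and all nilpotent groups.

\begin{theorem}\label{thm:SW}
If $g$ is multiplicative and satisfies the Siegel--Walfisz assumption, and $\sigma<1$, then $A_Ng\to0$ almost everywhere.
\end{theorem}

\subsection{Exponents and rates for the M\"obius weight}
It is suggested in~\cite{ter} that the range $\sigma<1$ can be enlarged, at least for $k=2$ and $P_1$ linear. The answer depends on the leading terms, that is, on the monomials of top degree together with their coefficients.

\begin{theorem}\label{thm:mu}
In (ii) and (iii), let $\gamma_j(n)=T^{P_j(n)}$ with all $P_j$ nonconstant.
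\begin{enumerate}[(i)]
\item If $\sigma<1$, then for some $c>0$ we have $N^cA_N\mu\to0$ almost everywhere.
\item If $P_1,P_2$ have different leading terms, there is $\eta=\eta(P_1,P_2)>0$ such that the same conclusion holds whenever $\sigma<1+\eta\min(1/q_1,1/q_2)$.
\item Suppose that $\sigma\geq1$ and that all $P_j$ with $q_j<\infty$ have the same leading term. For any $\omega(N)\to\infty$, there are a system and $f_j\in L^{q_j}$ with $\limsup\omega(N)|A_N\mu|=\infty$ on a set of positive measure. If $\sigma>1$, this holds even with $\omega=1$.
\end{enumerate}
\end{theorem}

Thus, at $\sigma=1$, the statement~\eqref{eq:ter} holds in all systems if and only if two of the polynomials with $q_j<\infty$ have different leading terms. Convergence without a rate in the other endpoint cases is left open.

The power saving in Theorem~\ref{thm:mu} uses the theorem of the preprint~\cite{OAI} that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$. Without that input, our proof gives (i) and (ii) with $(\log N)^A$, for every $A$, in place of $N^c$. Nothing else in this paper depends on~\cite{OAI}.

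\section{Proof ideas}

As in~\cite{ter}, a generalised von Neumann theorem and the Borel--Cantelli lemma dispose of any weight whose $U^s[N]$ norm saves a large power of $\log N$. We therefore write $g=g_1+g_2$, where $g_1$ is such a weight and the mean of $|g_2|$ obeys Hal\'asz's bound. To do so, we factor out one prime and project the cofactor onto characters of polylogarithmic conductor in short intervals. The projection is estimated by Montgomery's method for Hal\'asz's theorem (see \cite[Chapter III.4]{ten} and~\cite{GHS}), applied to all the characters at once through the large sieve.

What remains is a Dirichlet convolution with a factor that is equidistributed in progressions. Only a fixed power of $\log N$ is saved in this equidistribution. As observed in~\cite{ter}, such savings are too weak for the quasipolynomial inverse theorem of~\cite{LSS}. In Section~\ref{sec:conv} we prove the required estimate with polynomial bounds. We use approximately multilinear phases in place of nilsequences, and never need to classify them. Correlation with a convolution makes such a phase almost invariant under many dilations, and an identity for permanents then shows that the phase has lower order.

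Several ingredients of that section are adapted from earlier work. They are Gowers's use of additive quadruples~\cite{gowers}, the counting of chains in Tao's work on product sets~\cite{tao}, the symmetry argument of Green and Tao~\cite{GT-U3}, and the averaging trick of Bogdanov and Viola~\cite{BV}. The cylinder functions come from multiparty communication complexity. Bilinear sums were analysed through multilinear forms in~\cite{GT-quad} for quadratic phases, and in~\cite{MR} for polynomial phases over function fields.

\section{Notation and preliminaries}

We write $[N]=\Z\cap[1,N]$, $I_L=\Z\cap[-L,L]$ and $e(x)=e^{2\pi ix}$. The symbol $\E$ denotes an average, $*$ denotes Dirichlet convolution, and $p$ denotes a prime. The integer $N$ is assumed to be large. We freely use the bound $\E_{n\leq N}\tau(n)^r\ll_r(\log N)^{O_r(1)}$.

\subsection{Gowers norms}
Let $\Delta_h\theta(n)=\theta(n+h)\ol{\theta(n)}$ and
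\[
\|\theta\|_{U^s[N]}^{2^s}=N^{-s-1}\sum_{n,h_1,\ldots,h_s\in\Z}\Delta_{h_1}\cdots\Delta_{h_s}(\theta1_{[N]})(n).
\]
Let $G$ be a cyclic group of prime order in $(4N,8N]$. Functions on $[4N]$ are regarded as functions on $G$, and then $\|\theta\|_{U^s[N]}\asymp_s\|\theta1_{[N]}\|_{U^s(G)}$. The $U^s(G)$ norms increase with $s$, and
\begin{equation}\label{eq:basic}
\|f\|_{U^s(G)}\leq\|f\|_{L^{2^s}(G)},\qquad\|f\|_{U^2(G)}^2\leq\|\widehat f\|_\infty\|f\|_{L^2(G)}.
\end{equation}
Every arithmetic progression $P\subset G$ satisfies
\begin{equation}\label{eq:AP}
\textstyle\sum_\xi|\widehat{1_P}(\xi)|\ll\log N.
\end{equation}
Hence multiplication by $1_P$ increases a $U^s$ norm with $s\geq2$ by a factor $O(\log N)$.

\subsection{The large sieve}
Let $\cX_Q$ be the set of primitive characters of conductor at most $Q$, including the trivial one.

\begin{lemma}\label{le:LS}
Let $Q\geq2$ and $Y=Q^6$. If $(a_n)$ is absolutely summable and supported on $n>Q^{20}$, then
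\[
\sum_{\chi\in\cX_Q}\int_{-Y}^Y\Big|\sum_na_n\ol\chi(n)n^{-it}\Big|^2dt\ll\sum_nn|a_n|^2.
\]
If moreover $(a_n)$ is supported on primes, the bound improves to $\sum_pp|a_p|^2/\log p$.
\end{lemma}

\begin{proof}
Gallagher's lemma~\cite{gallagher} bounds the left side by a constant times
\[
Y^2\int_0^\infty\sum_{\chi\in\cX_Q}\Big|\sum_{u<n\leq ue^{1/Y}}a_n\ol\chi(n)\Big|^2\frac{du}u.
\]
The large sieve gives the first claim. The Bombieri--Davenport inequality (see~\cite{bombieri}) states that
\[
\sum_{q\leq R}\log\frac Rq\sum_{\substack{\chi\bmod q\\ \text{primitive}}}\Big|\sum_{p\in J}a_p\ol\chi(p)\Big|^2\ll(|J|+R^2)\sum_{p\in J}|a_p|^2
\]
for intervals $J\subset(R,\infty)$. Taking $R=u^{1/4}$ gains the factor $\log u$ needed for the second claim.
\end{proof}

\section{A nilpotent generalised von Neumann theorem}

For a single transformation, the following is a consequence of \cite[Theorem 4.2]{ter}. The extension through Leibman's PET induction~\cite{leibman} is noted in~\cite{BK}. We give the proof because we need the linear dependence on the norm.

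\begin{proposition}\label{prop:gvn}
There is $s\geq2$, depending only on $k$, the class of $\Gamma$ and the degrees, such that $\|A_N\theta\|_{L^1(X)}\ll_s\|\theta\|_{U^s[N]}$ for all $\theta$ whenever $|f_j|\leq1$ for all $j$.
\end{proposition}

\begin{proof}
Let $\Gamma=\Gamma_1\supset\cdots\supset\Gamma_{c+1}=1$ be the lower central series, and let $D\geq1$ bound the degrees. Let $\cP$ consist of the sequences whose $i$-fold discrete derivatives lie in $\Gamma_{\lceil i/D\rceil}$ for all $i\geq1$. By the Lazard--Leibman theorem~\cite{leibman2}, $\cP$ is a group. It is shift-invariant and contains the $\gamma_j$.

For $1\leq a\leq c$ and $0\leq b\leq cD+1$, consider the $\Gamma_a$-valued elements of $\cP$ whose image in $\Gamma_a/\Gamma_{a+1}$ is killed by $b$ differences. These sets form a chain of normal subgroups $\cP=\cP_0\supset\cdots\supset\cP_r=1$, and $\gamma(\cdot+h)\in\gamma\cP_{i+1}$ for $\gamma\in\cP_i$. The elements of $\cP_i\setminus\cP_{i+1}$ are said to have level $i$. The type of a finite set $\cQ\subset\cP$ is $(w_0,\ldots,w_{r-1})$, where $w_i$ counts the cosets of $\cP_{i+1}$ containing a level $i$ element of $\cQ$.

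Assume that $\theta$ is supported on $[N]$. Let $\Lambda_\cQ(\theta)$ be the supremum, over all $|f_\gamma|\leq1$, of
\[
\Big|\E_{n\leq N}\theta(n)\int\prod_{\gamma\in\cQ}f_\gamma(\gamma(n)x)\,d\nu(x)\Big|.
\]
If $\cQ\subset\{1\}$, this is at most $\|\theta\|_{U^1[N]}$. Otherwise choose $\gamma_*\in\cQ\setminus\{1\}$ of the largest level, say $i$. Apply Cauchy--Schwarz in $x$ to remove the factor with $\gamma=1$, expand the square, and replace $x$ by $\gamma_*(n)^{-1}x$. This gives
\[
\Lambda_\cQ(\theta)^2\leq\frac1N\sum_{|h|<N}\Lambda_{\cQ_h}(\Delta_h\theta),\qquad
\cQ_h=\{\gamma\gamma_*^{-1},\ \gamma(\cdot+h)\gamma_*^{-1}:\gamma\in\cQ\setminus\{1\}\}.
\]
Passing to $\cQ_h$ preserves $w_0,\ldots,w_{i-1}$ and lowers $w_i$ by one. It also at most doubles the cardinality. By K\"onig's lemma, applied to the tree of possible sequences of types, the process stops after at most $s-1$ steps for some $s=s(r,|\cQ|)$.

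Since $N^{-1}\sum_h\|\Delta_h\theta\|_{U^{s-1}[N]}^{2^{s-1}}=\|\theta\|_{U^s[N]}^{2^s}$, induction and H\"older's inequality give $\Lambda_\cQ(\theta)\ll_s\|\theta\|_{U^s[N]}$. Take $\cQ=\{1,\gamma_1,\ldots,\gamma_k\}$ and use duality.
\end{proof}

\section{Gowers norms of Dirichlet convolutions}\label{sec:conv}

Fix $s\geq2$ and $C_0\geq1$. Call $\alpha$ \emph{admissible of length $M$} if $M\geq1$, $\alpha$ is supported on $[M]$, and $|\alpha(n)|\leq(\tau(n)\log N)^{C_0}$. Constants in this section may depend on $s$, $C_0$ and the number $d$ of variables. The parameter $K$ is always at least $2$.

\begin{theorem}\label{thm:conv}
Let $R\geq1$. Suppose that $\theta$ agrees on $[N]$ with a sum of at most $(\log N)^{C_0}$ convolutions $\alpha*\beta$. In each of them, suppose that $\alpha,\beta$ are admissible of lengths $M,L$, that $ML\leq4N$ and $L\geq R$, and that either $M\geq R$ or $\beta=1_{[L]}$. Then, for some $c=c(s,C_0)>0$,
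\[
\|\theta\|_{U^s[N]}\ll(\log N)^{O(1)}\big(\|\theta\|_{U^2[N]}+R^{-1}\big)^c.
\]
\end{theorem}

\begin{corollary}\label{cor:conv}
Let $\alpha,\beta$ be admissible of lengths $M,L\geq R\geq1$, with $ML\leq4N$. If $|\sum_{l\in P}\beta(l)|\leq L/R$ for every arithmetic progression $P$, then $\|\alpha*\beta\|_{U^s[N]}\ll(\log N)^{O(1)}R^{-c}$ for some $c=c(s,C_0)>0$.
\end{corollary}

\subsection{Approximately multilinear phases}
A \emph{cylinder function} on a product $X_1\times\cdots\times X_d$ of finite sets is a product $b_1\cdots b_d$, where $|b_i|\leq1$ and $b_i$ does not depend on the $i$th coordinate. Let $\|F\|_\cyl\in[0,\infty]$ be the infimum of the $\lambda>0$ for which $F/\lambda$ is a convex combination of cylinder functions. Let $\|F\|_\cut$ be the maximum of $|\E Fb|$ over cylinder functions $b$. We indicate the domain in brackets when necessary.

Both norms are invariant under conjugation. Since products of cylinder functions are cylinder functions,
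\begin{equation}\label{eq:submult}
\|FF'\|_\cyl\leq\|F\|_\cyl\|F'\|_\cyl,\qquad\|FF'\|_\cut\leq\|F\|_\cyl\|F'\|_\cut.
\end{equation}
The cylinder norm does not increase under coordinatewise substitutions, or when a coordinate ranging over a product set is split into two. If $y$ denotes some further coordinates, then
\begin{equation}\label{eq:slice}
\|F\|_\cyl\leq\max_y\|F(y,\cdot)\|_\cyl,
\end{equation}
as one sees by choosing a random cylinder function independently for each $y$. Writing $\Sigma h=h_1+\cdots+h_d$, repeated Cauchy--Schwarz gives
\begin{equation}\label{eq:cutU}
\|f(\Sigma h)\|_{\cut(G^d)}\leq\|f\|_{U^d(G)}.
\end{equation}

For unimodular functions we write $F\equiv F'$ on a product set $\cB$ if $\|F\ol{F'}\|_{\cyl(\cB)}\leq K^{O(1)}$. Boundedly many such relations may be multiplied together. Functions on $G^d$ are also regarded as periodic functions on $\Z^d$.

\begin{definition}
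A unimodular function $\Phi$ on $G^d$ is a \emph{$K$-form} if, for each $i$, the function
\[
\Phi(\ldots,h_i+h_i',\ldots)\ol\Phi(\ldots,h_i,\ldots)\ol\Phi(\ldots,h_i',\ldots)
\]
has cylinder norm at most $K$, where the pair $(h_i,h_i')$ counts as one coordinate. It is a \emph{symmetric} $K$-form if also $\|\Phi\ol{\Phi'}\|_\cyl\leq K$ whenever $\Phi'$ is obtained by permuting the arguments of $\Phi$.
\end{definition}

Conjugates and coordinatewise dilates of $K$-forms are $K$-forms. The product of a $K$-form and a $K'$-form is a $KK'$-form.

\begin{lemma}\label{le:bias}
Let $\Phi$ be a $K$-form on $G^d$, and let $\delta>0$.
\begin{enumerate}[(i)]
\item For every $t\in G^d$, we have $\|\Phi(\cdot+t)\ol\Phi\|_\cyl\leq K^d$.
\item If $\|\Phi\|_{\cut(G^d)}\geq\delta$, then $\|\Phi\|_{\cyl(G^d)}\leq K^d/\delta$.
\item Let $d\geq2$, and let $\cB,\cB'\subset\Z^d$ be finite product sets. If $\|\Phi\|_{\cut(\cB)}\geq\delta$, and in particular if $\|\Phi\|_{\cyl(\cB)}\leq1/\delta$, then $\|\Phi\|_{\cyl(\cB')}\leq K^d|\cB-\cB'|/(\delta|\cB|)$.
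\end{enumerate}
\end{lemma}

\begin{proof}
For (i), translate one coordinate at a time, noting that $\Phi(\ldots,t_i,\ldots)$ does not depend on $h_i$. For (iii), take a cylinder function $b$ on $\cB$ for which $\zeta=\E_\cB\Phi b$ has $|\zeta|\geq\delta$. Its extension by zero is still a cylinder function, since $d\geq2$. For $h\in\cB'$,
\[
\zeta|\cB|\,\ol\Phi(h)=\sum_{t\in\cB-\cB'}\Phi(h+t)\ol\Phi(h)\,b(h+t),
\]
and (i) applies to each term. The same identity with $\cB=\cB'=G^d$ proves (ii).
\end{proof}

\subsection{An inverse theorem}
We need the Balog--Szemer\'edi--Gowers theorem with metric errors. Let $\mathcal Y$ be an abelian group, and let $\rho\colon\mathcal Y\to[0,\infty]$ be even and subadditive with $\rho(0)=0$. Given $K$ and $r\geq0$, write $y\approx y'$ if $\rho(y-y')=O(r)$. Call a set \emph{small} if it is covered by $K^{O(1)}$ balls of radius $O(r)$.

\begin{lemma}\label{le:BSG}
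Let $A\subset G$ and $\phi\colon A\to\mathcal Y$. Suppose that at least $|G|^3/K$ triples $(a,a',t)$ satisfy $a,a',a-t,a'-t\in A$ and
\[
\rho\big(\phi(a)-\phi(a')-\phi(a-t)+\phi(a'-t)\big)\leq r.
\]
Then there is $\psi\colon G\to\phi(A)-\phi(A)+\phi(A)$ which agrees with $\phi$ on a set $A'\subset A$ of size at least $K^{-O(1)}|G|$, and for which $\{\psi(x+x')-\psi(x)-\psi(x'):x,x'\in G\}$ is small.
\end{lemma}

\begin{proof}
We use a packing principle. Let $F\colon\Omega\to\mathcal Y$, with $\Omega$ finite. If each element of a set is $\approx F(\omega)$ for a proportion $K^{-O(1)}$ of the $\omega\in\Omega$, then that set is small. Indeed, elements at distance more than a large multiple of $r$ use disjoint sets of $\omega$.

Choosing the best $a'$ for each $t$, we obtain $\xi\colon G\to\mathcal Y$ such that $\phi(a)-\phi(b)\approx\xi(a-b)$ for at least $|G|^2/K$ pairs $(a,b)\in A^2$. Regard these as the edges of a bipartite graph. The lemma on paths of length three \cite[Corollary 6.20]{TV} gives sets $A_1,B_1\subset A$ of size at least $K^{-O(1)}|G|$ such that each pair in $A_1\times B_1$ is joined by $K^{-O(1)}|G|^2$ such paths. So any $a,a'\in A_1$ are joined by $K^{-O(1)}|G|^5$ walks of length six. These give distinct solutions of
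\[
t_1-t_2+\cdots-t_6=a-a',\qquad\xi(t_1)-\xi(t_2)+\cdots-\xi(t_6)\approx\phi(a)-\phi(a').
\]
By the packing principle, there are $J\leq K^{O(1)}$ and elements $y_{x,j}$, for $x\in G$ and $j\leq J$, such that each pair $(a,a')\in A_1^2$ can be given a label $(a-a',j)$ with $\phi(a)-\phi(a')\approx y_{a-a',j}$.

Call a label popular if it is given to at least $|A_1|^2/(2J|G|)$ pairs. At least half of the pairs have popular labels. Hence, for some $a_0\in A_1$, the set $A'$ of $a\in A_1$ for which $(a,a_0)$ has a popular label satisfies $|A'|\geq|A_1|/2$.

Let $a_1,\ldots,a_6\in A'$ and $x=\sum(-1)^ia_i$. For each $i$ there are $K^{-O(1)}|G|$ pairs $(b_i,b_i')\in A_1^2$ with
\[
b_i-b_i'=(-1)^i(a_i-a_0),\qquad\phi(b_i)-\phi(b_i')\approx(-1)^i(\phi(a_i)-\phi(a_0)).
\]
The labels $(x_l,j_l)$ of the seven pairs $(a_0,b_1'),(b_1,b_2'),\ldots,(b_6,a_0)$ determine all the $b_i,b_i'$. They satisfy $\sum x_l=x$ and $\sum y_{x_l,j_l}\approx\sum(-1)^i\phi(a_i)$. Only $J^7|G|^6$ tuples of labels have $\sum x_l=x$. Thus, for each $x$, the set $S_x$ of all the sums $\sum(-1)^i\phi(a_i)$ arising in this way is small.

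A maximal family of disjoint translates of $A'$ gives $G=Z+A'-A'$ with $|Z|\leq K^{O(1)}$. Adjoin some $a_*\in A'$ to $Z$. Write each $x$ as $z+a-a'$, taking $z=a'=a_*$ if $x\in A'$, and put $\psi(x)=\phi(a)-\phi(a')+\phi(a_*)$. Then $\psi(x+x')-\psi(x)-\psi(x')+\phi(a_*)$ lies in the union of the $S_z$ with $z\in Z+Z-Z$, which is small.
\end{proof}

\begin{proposition}\label{prop:inverse}
Let $d\geq1$, and let $f\colon G\to\CC$ satisfy $|f|\leq1$ and $\|f\|_{U^{d+1}(G)}\geq1/K$. Then there is a symmetric $K^{O(1)}$-form $\Phi$ on $G^d$ with $\|f(\Sigma h)\ol\Phi(h)\|_\cut\geq K^{-O(1)}$.
\end{proposition}

\begin{proof}
For $d=1$, a character will do, by~\eqref{eq:basic}. Let $d\geq2$ and apply the case $d-1$ to the functions $\Delta_hf$. For $h$ in a set $A$ of density $K^{-O(1)}$, we get $K^{O(1)}$-forms $\Phi_h$ and cylinder functions $b_h$ on $G^{d-1}$ such that $F_h=\ol{\Phi_h}b_h$ satisfies
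\begin{equation}\label{eq:slicecorr}
\E_yf(h+\Sigma y)\ol f(\Sigma y)F_h(y)\geq K^{-O(1)}.
\end{equation}
Put $F_h=0$ for $h\notin A$, and average over $h$. Two applications of Cauchy--Schwarz, duplicating the variables $y_1$ and $h+y_1$, give
\[
\E_{h,h',t}\E_yF_h(y)\ol{F_{h'}}(y)\ol{F_{h-t}}(y+te_1)F_{h'-t}(y+te_1)\geq K^{-O(1)}.
\]
By Lemma~\ref{le:bias}(i) and (ii), we have $\Phi_h\ol{\Phi_{h'}}\,\ol{\Phi_{h-t}}\Phi_{h'-t}\equiv1$ for $K^{-O(1)}|G|^3$ triples.

Apply Lemma~\ref{le:BSG} in the group of unimodular functions on $G^{d-1}$, with $\rho=\log\|\cdot\|_\cyl$ and $r=O(\log K)$. Set $\Phi(h,y)=\psi(h)(y)$. Each $\psi(h)$ is a $K^{O(1)}$-form, so~\eqref{eq:slice} verifies the definition of a form in the $y$ coordinates. For the first coordinate, smallness gives
\[
\Phi(h+h',y)\ol\Phi(h,y)\ol\Phi(h',y)=\sum_{j\leq K^{O(1)}}S_j(y)E_j((h,h'),y),
\]
where $|S_j|=1$ and every slice $E_j((h,h'),\cdot)$ has cylinder norm at most $K^{O(1)}$. (For each $(h,h')$, all but one of these slices vanish.) By~\eqref{eq:slice}, $\Phi$ is a $K^{O(1)}$-form. The function $b(h,y)=1_{A'}(h)b_h(y)\ol f(\Sigma y)$ is a cylinder function, so averaging~\eqref{eq:slicecorr} over $A'$ gives the required correlation.

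It remains to prove symmetry. Put $F=\ol\Phi b$. Cauchy--Schwarz, with $h_1+h_2,h_3,\ldots,h_d$ held fixed, gives
\[
\E_{x,y,z,h_3,\ldots,h_d}F(x+z,y,h_3,\ldots,h_d)\ol F(y+z,x,h_3,\ldots,h_d)\geq K^{-O(1)}.
\]
Fix a suitable $z$. Lemma~\ref{le:bias}(i) and (ii) then give $\Phi(x,y,\ldots)\equiv\Phi(y,x,\ldots)$. The same argument applies to every transposition.
\end{proof}

\subsection{Forms that are invariant under many dilations}
Let $d\geq2$, and let $\Phi$ be a $K$-form on $G^d$. Put $\Phi_a(v)=\Phi(av_1,\ldots,av_d)$ and
\[
\Pi(u,v)=\Pi_\Phi(u,v)=\prod_{\pi\in S_d}\Phi(u_{\pi(1)}v_1,\ldots,u_{\pi(d)}v_d).
\]
By substituting and splitting coordinates, we see that $\Pi$ is a $K^{O(1)}$-form on $G^{2d}$. In the same way, $\Pi(u,v)\equiv\Pi(v,u)$ on $G^{2d}$ if $\Phi$ is symmetric.

Up to $\equiv$, the function $v\mapsto\Phi(\lambda_1v_1,\ldots,\lambda_dv_d)$ depends additively on each integer $\lambda_i$. Expanding and cancelling therefore gives the following relations between functions of $v$, uniformly in the other parameters:
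\begin{align}
\prod_{\omega\in\{0,1\}^d}\Phi_{a+\omega\cdot u}^{(-1)^{d-|\omega|}}&\equiv\Pi(u,\cdot),\label{eq:polar}\\
\prod_{\omega\in\{0,1\}^d}\Pi(u^\omega,\cdot)^{(-1)^{|\omega|}}&\equiv\Pi(u^0-u^1,\cdot).\label{eq:box}
\end{align}
Here $u^\omega=(u_1^{\omega_1},\ldots,u_d^{\omega_d})$ is a vertex of the box spanned by $u^0,u^1\in\Z^d$.

\begin{lemma}\label{le:A}
Let $M,L\geq1$, and let $A\subset[M]$ have size at least $M/K$. Suppose that $\|\Phi_a\ol{\Phi_{a'}}\|_{\cyl(I_L^d)}\leq K$ for all $a,a'\in A$. Then $\Pi\equiv1$ on $I_M^d\times I_L^d$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, there are $K^{-O(1)}M^{d+1}$ pairs $(a,u)$ with $a+\omega\cdot u\in A$ for all $\omega$. The $u$ that occur form a set $U\subset I_M^d$ of density $K^{-O(1)}$. For $u\in U$, the relation~\eqref{eq:polar} gives $\Pi(u,\cdot)\equiv1$ on $I_L^d$, since each sign occurs equally often. By~\eqref{eq:slice}, $\|1_U\ol\Pi\|_\cyl\leq K^{O(1)}$. Since $\E1_U\leq\|1_U\ol\Pi\|_\cyl\|\Pi\|_\cut$, Lemma~\ref{le:bias}(iii) completes the proof.
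\end{proof}

\begin{lemma}\label{le:per}
Let $m=2d-1$. For $S\subset[m]$ with $|S|=d$, let $\operatorname{per}_S$ be the permanent of the matrix of indeterminates $(x_{ij})_{i\in S,j\in[d]}$. There are positive integers $D,r$ and integer polynomials $Q_S$, depending only on $d$, such that
\[
D\prod_{i\leq m,\,j\leq d}x_{ij}^r=\sum_SQ_S\operatorname{per}_S.
\]
\end{lemma}

\begin{proof}
By the Nullstellensatz, it suffices to show that the permanents have no common complex zero with all $x_{ij}\neq0$. They are the coefficients of $\prod_{j\leq d}\sum_ix_{ij}z_i$ in the algebra $\CC[z_1,\ldots,z_m]/(z_1^2,\ldots,z_m^2)$.

Let $U$ be multiplication by $\sum z_i$, and declare the monomials orthonormal. In degree $l$ we have the classical identity $U^*U-UU^*=m-2l$. Hence $U$ is injective in degrees $l\leq d-1$. After rescaling the $z_i$, the same is true of multiplication by each $\sum_ix_{ij}z_i$. The product is therefore nonzero.
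\end{proof}

\begin{lemma}\label{le:B}
There is $C=C(d)$ with the following property. If $H=\lceil K^C\rceil$, $L\geq1$ and $\|\Pi\|_{\cyl(I_H^d\times I_L^d)}\leq K$, then $\Phi\equiv1$ on $I_L^d$.
\end{lemma}

\begin{proof}
By~\eqref{eq:submult}, $\|\Pi\|_\cut\geq1/K$ on this box. Apply Cauchy--Schwarz $d$ times, duplicating each $u_i$, to remove the factors of the cylinder function that omit a $u$ coordinate. The other factors remain cylinder functions of $v$. By~\eqref{eq:box},
\[
\E_{u^0,u^1\in I_H^d}\|\Pi(u^0-u^1,\cdot)\|_{\cut(I_L^d)}\geq K^{-O(1)}.
\]
Lemma~\ref{le:bias}(iii) gives $\Pi(u,\cdot)\equiv1$ on $I_L^d$ for all $u$ in a set $W\subset I_{2H}^d$ of density $K^{-O(1)}$. The exponents so far do not depend on $C$.

For each $S$ in Lemma~\ref{le:per}, choose $t_S\in I_{3H}^d$ independently at random. For some choice, the set
\[
W'=\{w\in I_H^m:w_S+t_S\in W\text{ for all }S\},\qquad w_S=(w_i)_{i\in S},
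\]
has density $\delta\geq K^{-O(1)}$. By Cauchy--Schwarz, a proportion at least $\delta^{2^m}$ of the pairs $(w^0,w^1)$ span a box with all vertices in $W'$. Choose $C$ so that $\delta^{2^m}>m/H$. Then, for one such pair, $w=w^0-w^1$ has no zero coordinate. By~\eqref{eq:box},
\begin{equation}\label{eq:clique}
\Pi(w_S,\cdot)\equiv1\quad\text{on }I_L^d\text{ for every }S.
\end{equation}

To the monomial $\prod x_{ij}^{e_{ij}}$ associate the function $v\mapsto\Phi(\lambda_1v_1,\ldots,\lambda_dv_d)$, where $\lambda_j=\prod_iw_i^{e_{ij}}$. Extend this to a homomorphism from the additive group of $\Z[x_{ij}]$ to the multiplicative group of unimodular functions. A monomial times $\operatorname{per}_S$ is sent to a coordinatewise dilate of $\Pi(w_S,\cdot)$. Thus Lemma~\ref{le:per} and~\eqref{eq:clique} give $\Phi_q^D\equiv1$ on $I_{L'}^d$, where $q=(w_1\cdots w_m)^r\neq0$ and $L'=L/K^{O(1)}$.

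Since $\Phi_q(v)^D\equiv\Phi(Dqv_1,qv_2,\ldots,qv_d)$, we get $\Phi\equiv1$ on $\cB=(Dq\cdot I_{L'})\times(q\cdot I_{L'})^{d-1}$. Finally $|\cB-I_L^d|\leq K^{O(1)}|\cB|$, so Lemma~\ref{le:bias}(iii) applies.
\end{proof}

\begin{proposition}\label{prop:rigid}
In Lemma~\ref{le:A}, suppose also that $\Phi$ is symmetric, that $K\geq\log|G|$, and that $|G|/K\leq ML\leq|G|$. If $M,L\geq K^{C'}$ for a large enough $C'=C'(d)$, then $\Phi\equiv1$ on $G^d$.
\end{proposition}

\begin{proof}
Lemma~\ref{le:A} gives $\Pi\equiv1$ on $I_M^d\times I_L^d$. Since $\Pi_{\Phi_a}(u,v)=\Pi(au,v)$, Lemma~\ref{le:B} provides $H\leq K^{O(1)}$ such that $\Phi_a\equiv1$ on $I_L^d$ for every $a\in[M/H]$.

Let $1\leq H'\leq L$ and $M'=ML/(HH')$. Then $\Phi_n\equiv1$ on $I_{H'}^d$ whenever $n=ab$ with $a\in[M/H]$ and $b\in[L/H']$. By Cauchy--Schwarz and the second moment of $\tau$, there are $\gg M'/(\log|G|)^3$ such $n\in[M']$. Lemma~\ref{le:A} now gives $\Pi\equiv1$ on $I_{M'}^d\times I_{H'}^d$. By symmetry, $\Pi\equiv1$ on $I_{H'}^d\times I_{M'}^d$.

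These bounds do not depend on $H'$. We may therefore take $H'\leq K^{O(1)}$ as required in Lemma~\ref{le:B}, and conclude that $\Phi\equiv1$ on $I_{M'}^d$. As $M'\geq K^{-O(1)}|G|$, Lemma~\ref{le:bias}(iii) extends this to $G^d$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:conv} and Corollary~\ref{cor:conv}}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Assume that $\theta$ is supported on $[N]$. We claim that for $2\leq d<s$ and a large constant $C$,
\begin{equation}\label{eq:lower}
\|\theta\|_{U^{d+1}(G)}\geq1/K\implies\|\theta\|_{U^d(G)}\geq K^{-C}
\end{equation}
provided that $K\geq(\log N)^C$ and $R\geq K^C$. To deduce the theorem, take $K$ to be a small power of $(\|\theta\|_{U^2[N]}+R^{-1})^{-1}$ and iterate. If this $K$ is less than $(\log N)^C$, the trivial bound~\eqref{eq:basic} suffices.

\textbf{Step 1: Correlation with a form.} Let $\theta'=\theta1_{|\theta|\leq K}$. All moments of $\theta$ are polylogarithmic. So for any fixed $r$ we have $\|\theta-\theta'\|_{L^{2^{d+1}}(G)}\leq K^{-r}$, once $C$ is large. Apply Proposition~\ref{prop:inverse} to $\theta'/K$, and take $r$ large in terms of $d$. This gives a symmetric $K^{O(1)}$-form with $\|\theta(\Sigma h)\ol\Phi\|_\cut\geq K^{-O(1)}$. By~\eqref{eq:submult} and~\eqref{eq:cutU}, it is enough to prove that $\Phi\equiv1$ on $G^d$.

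Characters of $G^d$ are cylinder functions, so~\eqref{eq:AP} gives $\|1_P(\Sigma h)\|_\cyl\ll\log N$ for progressions $P$. We may thus select one convolution and remove its cutoff $1_{[N]}$, obtaining
\begin{equation}\label{eq:one}
\|(\alpha*\beta)(\Sigma h)\ol\Phi\|_\cut\geq K^{-O(1)}.
\end{equation}
In particular $ML\geq K^{-O(1)}N$. Let $C_1$ be large in terms of $d,C_0$, and take $C$ large in terms of $C_1$.

\textbf{Step 2: The case $M<K^{C_1}$.} Here $M<R$, so $\beta=1_{[L]}$. Then $\alpha*\beta$ is a combination of at most $M$ indicators of progressions, and $\|(\alpha*\beta)(\Sigma h)\|_\cyl\leq K^{O(1)}$. Now~\eqref{eq:one} and Lemma~\ref{le:bias}(ii) give $\Phi\equiv1$.

\textbf{Step 3: The case $M\geq K^{C_1}$.} Let $b$ be a cylinder function realising~\eqref{eq:one}, and set $\mathcal D(n)=\E_{\Sigma h=n}\ol\Phi(h)b(h)$. Then $|\E_{a\leq M,l\leq L}\alpha(a)\beta(l)\mathcal D(al)|\geq K^{-O(1)}$. Two applications of Cauchy--Schwarz remove $\beta$ and $\alpha$. We obtain $\delta\geq K^{-O(1)}$, an integer $a'$, and a set $A\subset[M]$ of size at least $\delta M$, such that
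\[
|\E_{l\leq L}\mathcal D(al)\ol{\mathcal D}(a'l)|\geq\delta\qquad(a\in A).
\]
Put $L'=\delta L/(8d)$. Replacing $l$ by $l+\Sigma v$ with $v\in I_{L'}^d$ changes this average by at most $\delta/2$. Also $\mathcal D(al+a\Sigma v)=\E_{\Sigma t=al}(\ol\Phi b)(t+av)$. Hence for each $a\in A$ there are $t,t'\in G^d$ with
\[
\big|\E_{v\in I_{L'}^d}(\ol\Phi b)(t+av)\,(\Phi\ol b)(t'+a'v)\big|\geq\delta/2.
\]
Lemma~\ref{le:bias}(i) and (iii) give $\Phi_a\equiv\Phi_{a'}$ on $I_{L'}^d$ for all $a\in A$. Proposition~\ref{prop:rigid}, with a fixed power of $K$ in place of $K$, now gives $\Phi\equiv1$ on $G^d$. This proves~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conv}]
By Theorem~\ref{thm:conv}, \eqref{eq:basic} and~\eqref{eq:AP}, it suffices to prove that
\[
S=\sum_{a,l}\alpha(a)\beta(l)e(\xi al)\ll ML(\log N)^{O(1)}R^{-1/8}
\]
for all real $\xi$. Put $Z=R^{1/4}$, and choose a reduced fraction $b/q$ with $q\leq ML/Z$ and $|\xi-b/q|\leq Z/(qML)$. If $q>Z$, use Vinogradov's bilinear estimate \cite[Chapter 13]{IK},
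\[
S\ll ML(\log N)^{O(1)}\Big(\frac1M+\frac1L+\frac1q+\frac q{ML}\Big)^{1/2}.
\]
If $q\leq Z$, split $l$ into classes modulo $q$. Partial summation then bounds the sum over $l$ by $O(Z^2L/R)$ for each $a$.
\end{proof}

\section{Uniformity of multiplicative weights}

\subsection{The M\"obius function}
Split $\mu=\mu'+\mu''$ according to whether $n\leq N^{1/4}$ or not. Vaughan's identity reads
\[
\mu-2\mu'=-(\mu'*\mu')*1+\mu''*(\mu''*1).
\]
After a dyadic splitting of the first factors, Theorem~\ref{thm:conv} applies with $R=N^{1/4}$. Bounding the norms of $\mu'$ by~\eqref{eq:basic}, we get
\[
\|\mu\|_{U^s[N]}\ll_s(\log N)^{O_s(1)}\Big(N^{-1}+\sup_\xi|\E_{n\leq N}\mu(n)e(\xi n)|\Big)^{c_s}.
\]
Davenport's theorem bounds the supremum by $O_A((\log N)^{-A})$. Baker and Harman~\cite{BH} proved that it is $O(N^{-c})$, for some $c=c(a)>0$, if all Dirichlet $L$-functions are zero-free in a half-plane $\operatorname{Re}s>a$ with $a<1$. Thus~\cite{OAI} gives
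\begin{equation}\label{eq:mu}
\|\mu\|_{U^s[N]}\ll_sN^{-c_s'},\qquad c_s'>0.
\end{equation}

\subsection{A decomposition of Hal\'asz type}

\begin{proposition}\label{prop:decomp}
Let $s\geq2$, $C\geq0$ and $A>0$. There is $B=B(s,C,A)$ such that every multiplicative $g$ with $|g|\leq\tau^C$ can be written on $[N]$ as $g_1+g_2$, where
\[
\|g_1\|_{U^s[N]}\leq(\log N)^{-A},\qquad|g_1(n)|\leq(\tau(n)\log N)^{O_C(1)},
\]
and where, with $\cM=\cM_B(g;N)$,
\[
\E_{n\leq N}|g_2(n)|\ll_{B,C}
\begin{cases}
(1+\cM)e^{-\cM}+(\log\log N)^3/\log N&\text{if }C=0,\\
(\log\log N)^{O_C(1)}\big(e^{-\cM}+1/\log N\big)&\text{in general.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $D$ be large in terms of $s,C,A$, and put
\[
\ell=\log N,\quad Q=\ell^D,\quad Y=Q^6,\quad y=Q^{20},\quad z=\exp((\log\ell)^3),\quad B=7D,\quad\kappa=2^C.
\]
Implied constants may depend on $D$, but the exponents in $\ell^{O(1)}$ do not. Characters range over $\cX_Q$, so there are at most $Q^2$ of them.

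Let $\cR$ be the set of integers with no prime factor $p\leq y$, and let $V=\prod_{p\leq y}(1-1/p)$. Apply the fundamental lemma of sieve theory \cite[Chapter 6]{IK}, with level $z^{1/2}$, in the residue classes of moduli at most $Q^2$. Since $\log z/\log y\gg(\log\ell)^2$, it gives
\begin{equation}\label{eq:sieve}
\sum_{u\in J\cap\cR}\chi(u)\ol\psi(u)=1_{\chi=\psi}V|J|+O(UQ^{-10})
\end{equation}
for $\chi,\psi\in\cX_Q$, $U\geq z$ and intervals $J\subset[U,2U]$.

\textbf{Step 1: The decomposition.} Let $g_y$ be the restriction of $g$ to the integers with no prime factor exceeding $y$. Let $\lambda(p)=g(p)\log p$ for $y<p\leq N$, and let $\lambda$ vanish elsewhere. Define $h$ by
\[
\mathcal F(w,\chi)=\sum_rh(r)\ol\chi(r)r^{-w}=\exp\Big(\sum_{y<p\leq N}g(p)\ol\chi(p)p^{-w}\Big).
\]
Then $|h|\leq\tau^{O(1)}$ and $h\log=\lambda*h$. Moreover, $g(n)=(g_y*h)(n)$ for $n\leq N$ unless $p^2\mid n$ for some $p>y$.

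Put $\beta=h\log-\lambda$. Its twisted Dirichlet series is $\mathcal G(\mathcal F-1)$, where $\mathcal G(w,\chi)=\sum_p\lambda(p)\ol\chi(p)p^{-w}$. All these series converge absolutely for $\operatorname{Re}w\geq1$, with sums of absolute values at most $\ell^{O(1)}$. Using the kernel $\varphi(v)=Q\max(1-Q|v|,0)$, define
\[
b_\chi(v)=\sum_r\frac{\beta(r)\ol\chi(r)}r\varphi(v-\log r),\qquad
\beta^\sharp(u)=\frac{1_\cR(u)}V\sum_\chi\chi(u)b_\chi(\log u).
\]
Trivially $|b_\chi|\leq Q\ell^{O(1)}$, and $b_\chi$ has Lipschitz constant at most $Q^2\ell^{O(1)}$. We set
\[
h^\flat=1_{(z,N]}\frac{\beta-\beta^\sharp}{\log},\qquad h^\sharp=h-h^\flat,\qquad
g_1=g_y*\frac{\lambda*h^\flat}{\log},\qquad g_2=g-g_1.
\]

For $w=\delta+it$ with $0\leq\delta\leq1$, direct integration gives
\begin{equation}\label{eq:mellin}
\Big|\int b_\chi(v)e^{-wv}\,dv\Big|\ll\frac{|\mathcal G(1+w,\chi)|\,|\mathcal F(1+w,\chi)-1|}{1+t^2/Q^2}.
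\end{equation}
Apply Fourier inversion with $\delta=0$. On $|t|\leq Y$ use Cauchy--Schwarz and Lemma~\ref{le:LS}, which applies to both $\mathcal G$ and $\mathcal F-1$. On $|t|>Y$ use the trivial bounds. This gives $\sum_\chi|b_\chi(v)|\leq\ell^{O(1)}$. Hence $|\beta^\sharp|\leq\ell^{O(1)}$, and $h^\flat$ and $g_1$ are bounded by $(\tau\ell)^{O_C(1)}$ on $[N]$.

\textbf{Step 2: Uniformity of $g_1$.} Let $z\leq U\leq N$, let $J\subset[U,2U]$ be an interval, and let $\psi\in\cX_Q$. By~\eqref{eq:sieve} and partial summation,
\[
\sum_{u\in J}\beta^\sharp(u)\ol\psi(u)+O(U/Q)=\int_Jb_\psi(\log u)\,du
=\sum_r\beta(r)\ol\psi(r)\int_{re^v\in J}\varphi(v)e^v\,dv.
\]
The last integral vanishes for $r>3U$. It equals $1_J(r)+O(1/Q)$, except for $O(U/Q)$ values of $r$ where it is $O(1)$. Cauchy--Schwarz therefore gives
\[
\sum_{u\in J}(\beta-\beta^\sharp)(u)\ol\psi(u)\ll UQ^{-1/2}\ell^{O(1)}.
\]
Since $\beta-\beta^\sharp$ is supported on $\cR$, orthogonality gives the same bound for its sum over any progression in $[U,2U]$ of difference at most $Q$. For larger differences this bound follows from Cauchy--Schwarz.

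For a function $f$, write $f_\xi(n)=f(n)n^{-\xi}$. Then
\[
g_1=\int_0^\infty y^{-\xi}\,\big(g_y*y^\xi\lambda_\xi\big)*h^\flat_\xi\,d\xi.
\]
The first convolution factor is supported on $n>y$, and is bounded by $(\tau\ell)^{O(1)}$ uniformly in $\xi$. Split the second into ranges $(U,2U]$ with $z\leq U\leq N/y$. After partial summation against $u^{-\xi}/\log u$, Corollary~\ref{cor:conv} applies to each piece with $M=N/U$, $L=2U$ and $R=Q^{1/3}$. Thus $\|g_1\|_{U^s[N]}\ll\ell^{O(1)}Q^{-c/3}$, which is acceptable when $D$ is large.

\textbf{Step 3: Reduction of the bound for $g_2$.} On $[N]$ we have
\[
g_2=(g-g_y*h)+g_y+g_y*\frac{\lambda*h^\sharp}{\log}.
\]
By Cauchy--Schwarz, the first term has mean absolute value at most $\ell^{O(1)}y^{-1/2}\leq1/\ell$. An Euler product gives
\[
\sum_m|g_y(m)|m^{-1+1/\log y}\ll(\log y)^\kappa,
\]
so the second term also contributes $O(1/\ell)$. For the third, Chebyshev's bounds give, when $N/m\geq2$,
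\[
\sum_{p\leq N/(mu)}\frac{\log p}{\log(pu)}\ll\frac N{mu\log(N/m)}\ll\frac{Nm^{1/\log y}}{mu\ell}.
\]
(Separate the cases $u\lessgtr\sqrt{N/m}$ for the first inequality, and $m\lessgtr\sqrt N$ for the second.) The third term thus contributes $O(\ell^{-1}(\log y)^\kappa\sum_{u\leq N}|h^\sharp(u)|/u)$.

On $[z]$ we have $h^\sharp=h$, and $\sum_{u\leq z}|h(u)|/u\ll(\log z/\log y)^\kappa\ll(\log\ell)^{2\kappa}$. On $(z,N]$ we have $h^\sharp=(\lambda+\beta^\sharp)/\log$, and $\lambda$ contributes $O(\log\ell)$ to the sum. Consequently
\begin{equation}\label{eq:g2}
\E_{n\leq N}|g_2(n)|\ll\frac{(\log y)^\kappa}\ell\Big((\log\ell)^{2\kappa}+\sum_WS_W\Big),\qquad
S_W=\frac1W\sum_{W<\log u\leq2W}\frac{|\beta^\sharp(u)|}u,
\end{equation}
where $W$ runs over the $O(\log\ell)$ numbers $2^j\log z\leq\ell$ with $j\geq0$.

\textbf{Step 4: Hal\'asz's bound.} Apply Cauchy--Schwarz to $S_W$ with respect to the weights $1_\cR(u)/(Vu)$, whose total is $O(W)$. Expanding the square and using~\eqref{eq:sieve} with partial summation, we find
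\[
S_W^2\ll\frac1W\Big(1+\sum_\chi\int_W^{2W}|b_\chi(v)|^2\,dv\Big).
\]
Now use Plancherel's theorem and~\eqref{eq:mellin} with $\delta=1/W$. The range $|t|>Y$ contributes $O(1)$ to the sum over $\chi$. By the second part of Lemma~\ref{le:LS},
\[
\sum_\chi\int_{-Y}^Y|\mathcal G(1+\delta+it,\chi)|^2\,dt\ll\sum_p\frac{\log p}{p^{1+2\delta}}\ll W.
\]
It follows that
\begin{equation}\label{eq:SW}
S_W\ll1+\max_{\chi,\,|t|\leq Y}|\mathcal F(1+1/W+it,\chi)|.
\end{equation}

The primes in $(\ell,y]$ have bounded reciprocal sum. Hence Mertens's theorem gives $|\mathcal F(1+it,\chi)|\ll e^{-\cM}\ell/\log y$ for $|t|\leq2Y$. The values in~\eqref{eq:SW} are Poisson integrals of $\mathcal F(1+it,\chi)$, in which $|t|>2Y$ contributes $O(1)$. So $S_W\ll1+e^{-\cM}\ell/\log y$, and~\eqref{eq:g2} gives the general bound.

If $C=0$, then $\kappa=1$ and $\cM\geq0$. Estimating~\eqref{eq:SW} trivially also gives $S_W\ll W/\log y$. Since
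\[
\frac1\ell\sum_W\min(W,e^{-\cM}\ell)\ll(1+\cM)e^{-\cM},
\]
the sharper bound follows from~\eqref{eq:g2}.
\end{proof}

\section{Lemmas for the pointwise theorems}

In this section we normalise $\|f_j\|_{L^{q_j}}\leq1$, and $s$ is given by Proposition~\ref{prop:gvn}.

\subsection{A maximal estimate}

\begin{lemma}\label{le:max}
Let $\sigma<1$ and $1/N\leq\varepsilon\leq1$. If $\E_{n\leq N}|\theta(n)|^2\leq1$ and $\|\theta\|_{U^s[N]}\leq\varepsilon$, then
\[
\int\max_{N'\leq N}\frac1N\Big|\sum_{n\leq N'}\theta(n)F_n\Big|\,d\nu\ll_{k,s}\varepsilon^{(1-\sigma)/3}\log N.
\]
\end{lemma}

\begin{proof}
Suppose first that $|f_j|\leq1$. By Proposition~\ref{prop:gvn} and~\eqref{eq:AP}, each single $N'$ contributes $O(\varepsilon\log N)$. By Cauchy--Schwarz, restricting $N'$ to $J=\lceil\varepsilon^{-2/3}\rceil$ equally spaced values changes the maximum by $O(J^{-1/2})$. The total is $O(\varepsilon^{1/3}\log N)$.

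In general, truncate $f_j$ at height $\Lambda^{1/q_j}$, where $\Lambda=\varepsilon^{-1/3}$. The truncated functions contribute $O(\Lambda^{\sigma-1}\log N)$. Each $F_n$ is changed on a set of measure at most $k/\Lambda$. By H\"older's inequality, the change has $L^1$ norm at most $(k/\Lambda)^{1-\sigma}$.
\end{proof}

\subsection{Large values beyond the H\"older range}
Here $\gamma_j(n)=T^{P_j(n)}$. As suggested in~\cite{ter}, following \cite[Section 11]{KMT}, we use an improving inequality of the kind proved in~\cite{HKLMY}. If $P\in\Z[y]$ has degree $d\geq1$, there is $0<\delta\leq1$ such that every finite $S\subset\Z$ satisfies
\begin{equation}\label{eq:improve}
N^{-d}\sum_{m\in S}\E_{n\leq N}1_S(m+P(n))\ll_P(|S|/N^d)^{1+\delta}.
\end{equation}
Indeed, the classical bound $\int_0^1|\E_{n\leq N}e(\xi P(n))|^r\,d\xi\ll_PN^{-d}$ holds for large $r$. The inequalities of H\"older and Hausdorff--Young then give~\eqref{eq:improve} with $\delta=1/r$.

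Let $\phi=1+\sum_{j:q_j<\infty}|f_j|^{q_j}$, so that $\int\phi\,d\nu\leq k+1$ and $|f_j|\leq\phi^{1/q_j}$. For $\Lambda\geq1$, let $Z_\Lambda(x)$ be the contribution to $\E_{n\leq N}|F_n(x)|$ of those $n$ for which $\Lambda<\max_j\phi(T^{P_j(n)}x)\leq2\Lambda$.

\begin{lemma}\label{le:large}
Let $P_1,P_2$ be nonconstant with different leading terms, and put $\rho=\min(1/q_1,1/q_2)$. There is $\eta=\eta(P_1,P_2)>0$ such that, if $\sigma<1+\eta\rho$, then $\nu(Z_\Lambda>\Lambda^{-c})\ll\Lambda^{-c}$ for some $c>0$, uniformly in $N$ and $\Lambda$.
\end{lemma}

\begin{proof}
The polynomial $P=P_2-P_1$ has degree $d=\max(\deg P_1,\deg P_2)$. Take $\delta$ from~\eqref{eq:improve}, and set $\eta=\delta/5$ and $E=\{\phi>\Lambda^{1-\eta}\}$.

A given $n$ is counted in $Z_\Lambda(x)$ on a set of $x$ of measure $O(1/\Lambda)$. Unless both $T^{P_1(n)}x$ and $T^{P_2(n)}x$ lie in $E$, its term is $O(\Lambda^{\sigma-\eta\rho})$. Such terms contribute $O(\Lambda^{\sigma-1-\eta\rho})$ to $\int Z_\Lambda\,d\nu$. The others contribute $O(\Lambda^\sigma Z'(x))$ to $Z_\Lambda(x)$, where
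\[
Z'(x)=\E_{n\leq N}1_E(T^{P_1(n)}x)1_E(T^{P_2(n)}x).
\]

Choose $C$ with $|P_1|,|P_2|\leq CN^d$ on $[N]$. Let $X'$ be the set of $x$ such that $T^mx\in E$ for at most $\Lambda^{2\eta-1}N^d$ integers $|m|\leq(C+2)N^d$. Markov's inequality gives $\nu(X\setminus X')\ll\Lambda^{-\eta}$. If $T^{m_0}x\in X'$ for some $m_0\in[N^d]$, then $S=\{|m|\leq(C+1)N^d:T^mx\in E\}$ has at most $\Lambda^{2\eta-1}N^d$ elements. So~\eqref{eq:improve} gives
\[
\int_{X'}Z'\,d\nu=\int\E_{m\leq N^d}(1_{X'}Z')(T^mx)\,d\nu(x)\ll\Lambda^{(2\eta-1)(1+\delta)}\leq\Lambda^{-1-\eta}.
\]
Thus $\int_{X'}Z_\Lambda\,d\nu\ll\Lambda^{\sigma-1-\eta\rho}$, and Markov's inequality completes the proof.
\end{proof}

\section{Proofs of the pointwise theorems}

In the next two proofs, we apply Proposition~\ref{prop:decomp} at each scale $N=2^i$, with $A$ large in terms of $C$ and $\sigma$. We then apply Lemma~\ref{le:max} to $g_1/(\log N)^{O_C(1)}$. The resulting maximal function of $g_1$ has integral $O(i^{-4})$. By the Borel--Cantelli lemma, for almost every $x$ and all large $i$,
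\begin{equation}\label{eq:reduce}
\max_{N/2<N'\leq N}|A_{N'}g(x)|\leq2\E_{n\leq N}|g_2(n)F_n(x)|+i^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), take $C=\sigma=0$. For large $N$ and $N/2<N'\leq N$, we have $\cM_B(g;N)\geq\cM_{B+1}(g;N')-O(1)$. So~\eqref{eq:reduce} and Proposition~\ref{prop:decomp} give (i) with $B+1$ in place of $B$. This also proves (ii) for bounded functions.

Now let $\gamma_j(n)=T^{P_j(n)}$ and $\sigma<1$. Choose $\varepsilon>0$ and finite exponents $r_j<q_j/(1+\varepsilon)$ with $\sum1/r_j=1$. Truncating every $f_j$ at height $\Lambda$ changes $A_Ng(x)$ by at most
\[
\Lambda^{-\varepsilon}\prod_{j\leq k}\Big(\E_{n\leq N}\big(1+|f_j(T^{P_j(n)}x)|\big)^{(1+\varepsilon)r_j}\Big)^{1/r_j}.
\]
Bourgain's maximal inequality for polynomial averages~\cite{bourgain} holds on $L^r$ for every $r>1$. The product is therefore bounded in $N$ for almost every $x$. Let $N\to\infty$, and then $\Lambda\to\infty$ along the integers.
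\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SW}]
Let $\ell=\log N$, and take $\chi,t$ as in the definition of $\cM_B$. Multiply $\chi$ by the principal character modulo $\prod_{p\leq p_0}p$, where $p_0$ is large in terms of $C$. The Euler product then gives
\[
\Big|\sum_n\frac{g(n)\ol\chi(n)}{n^{1+1/\ell+it}}\Big|\asymp\exp\Big(\sum_{p\leq N}\frac{\operatorname{Re}(g(p)\ol\chi(p)p^{-it})}p\Big).
\]
For fixed $\varepsilon>0$, the terms $n\leq\exp(\ell^\varepsilon)$ contribute $O(\ell^{O_C(\varepsilon)})$ to the left side. For $u\geq\exp(\ell^\varepsilon)$, the Siegel--Walfisz assumption gives $\sum_{n\leq u}g(n)\ol\chi(n)\ll u\ell^{-B}(\log u)^{-2}$. By partial summation, the other terms contribute $O(1)$. The primes $p\leq\ell$ have reciprocal sum $o(\log\ell)$. Hence $\cM_B(g;N)\geq(1-o(1))\log\ell$, and so $\E_{n\leq N}|g_2(n)|\leq\ell^{-1+o(1)}$.

Choose $r>1$ with $r\sigma\leq1$, so that the $F_n$ are uniformly bounded in $L^r$. Then
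\[
\E_{n\leq N}|g_2(n)F_n|\leq\ell^{-1/2+o(1)}+\ell^{-(r-1)/2}\E_{n\leq N}|g_2(n)||F_n|^r.
\]
The last term has integral at most $\ell^{-1-(r-1)/2+o(1)}$, which is summable over $N=2^i$. It therefore tends to $0$ almost everywhere, and~\eqref{eq:reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
Part (i) follows from~\eqref{eq:mu}, Lemma~\ref{le:max} and the Borel--Cantelli lemma along $N=2^i$.

For (ii), let $N=2^i$ and $\Lambda_0=N^{c'}$, with $c'>0$ small. Replace each $f_j$ by $f_j1_{\phi\leq\Lambda_0}$. By~\eqref{eq:mu} and the bounded case of Lemma~\ref{le:max}, the maximal function in that lemma then has integral $O(\Lambda_0^\sigma N^{-c})$. The replacement changes the maximal function by at most $\sum_{l\geq0}Z_{2^l\Lambda_0}$. By Lemma~\ref{le:large}, this is $O(\Lambda_0^{-c})$ outside a set of measure $O(\Lambda_0^{-c})$. The Borel--Cantelli lemma gives (ii). If only Davenport's estimate is used, take $\Lambda_0$ to be a large power of $\log N$.

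For (iii), we may assume that $q_1<\infty$. Let $d=\deg P_1$, and let $Tx=x+1$ on the $2$-adic integers with Haar measure. For $N$ a power of $2$ and $C$ large, let $E_N$ be the set of $x$ that are congruent modulo $N^d$ to an integer of absolute value at most $CN^{d-1}$. Then $\nu(E_N)\ll1/N$.

Fix a small $c>0$. Let $X_N$ be the set of $x$ for which $x+P_1(n)$ is congruent modulo $N^d$ to an integer in $[0,N^{d-1})$ for some squarefree $n\in(cN,2cN]$. There are $\gg N$ such $n$. The corresponding values $P_1(n)$ are $\gg N^{d-1}$ apart and have absolute value at most $N^d/4$. Hence $\nu(X_N)\gg1$. For such $x$ and $n$, the equality of the leading terms gives $x+P_j(n)\in E_N$ whenever $q_j<\infty$.

Take a rapidly increasing sequence $(N_l)$ of powers of $2$, and set
\[
\phi=1+\sum_l2^{-l}N_l1_{E_{N_l}}\in L^1,\qquad f_j=\phi^{1/q_j}\in L^{q_j}.
\]
The points lying in infinitely many $X_{N_l}$ form a set of positive measure. If $x\in X_{N_l}$, then $|\mu(n)F_n(x)|\geq(2^{-l}N_l)^\sigma$ for some $n\asymp N_l$. Since $\mu(n)F_n=nA_n\mu-(n-1)A_{n-1}\mu$, we obtain
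\[
\max(|A_n\mu(x)|,|A_{n-1}\mu(x)|)\gg2^{-l\sigma}N_l^{\sigma-1}.
\]
Both assertions of (iii) follow when $(N_l)$ grows fast enough.
\end{proof}

\end{document}
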